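\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathbf T}
\newcommand{\OP}{\mathbf P}
\newcommand{\OQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the $L^p$ estimates for the non smooth bilinear
Littlewood-Paley square function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_n$ be the bilinear multiplier with symbol $\one_{[a_n,b_n]}(\xi_2-\xi_1)$,
where the intervals have equal lengths and equal gaps. Bernicot proved that
$$ \Big\| \Big( \sum_{n\in\Z} |S_n(f,g)|^2 \Big)^{1/2} \Big\|_{r}
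\lesssim \|f\|_p\|g\|_q $$
for $2<p,q,r'<\infty$ with $\frac1r=\frac1p+\frac1q$. We give a short,
self-contained proof. Khintchine's inequality reduces the estimate to one strip,
and one strip is handled without a tree selection algorithm or interpolation.
With the help of the Lacey--Thiele theorem, we also extend the estimate to all
$2\le p,q\le\infty$ with $r<\infty$.
\end{abstract}

\tableofcontents

\bigskip

We start from the linear theory. Carleson \cite{Carleson} showed that the square
function formed with the frequency projections onto the intervals $[n,n+1]$ is
bounded on $L^p(\R)$ for $2\le p<\infty$. Rubio de Francia \cite{RF} obtained the
same conclusion for any family of disjoint intervals.

In the bilinear theory an interval $J$ determines a strip in the frequency plane.
With $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, the corresponding operator is
$$ \pi_J(f,g)(x):=\int_{\R^2} e^{2\pi ix(\xi_1+\xi_2)}\widehat f(\xi_1)
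\widehat g(\xi_2)\one_J(\xi_2-\xi_1)\,d\xi, \qquad f,g\in\s(\R). $$
It is a combination of two modulated bilinear Hilbert transforms, whose
boundedness is due to Lacey and Thiele \cite{LT1,LT2}. Square functions with a
smooth cutoff in place of $\one_J$ were introduced by Lacey \cite{Lacey} and
studied further in \cite{MS,BS,RS}. Some of those proofs are elementary, but they
need an integrable kernel. For sharp cutoffs there is the following result, the
main theorem of \cite{B}.

\begin{thm}[Bernicot] \label{thm:main}
Let $2<p,q,r'<\infty$ with $\frac1r=\frac1p+\frac1q$. Let $a_n<b_n\le a_{n+1}$,
$n\in\Z$, be such that $b_n-a_n$ and $a_{n+1}-b_n$ do not depend on $n$. Then for
all $f,g\in\s(\R)$
\begin{equation}\label{main}
\Big\| \Big( \sum_{n\in\Z} |\pi_{[a_n,b_n]}(f,g)|^2 \Big)^{1/2} \Big\|_r
\le C(p,q)\,\|f\|_p\|g\|_q .
\end{equation}
\end{thm}

The proof in \cite{B}, which is the only one we know of, carries out the
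time-frequency analysis on all the strips at once. It uses vectorized trees, sizes
and energies, selection algorithms for them, and multilinear interpolation. The
proof below uses none of these. Apart from basic Fourier analysis it quotes only
Khintchine's inequality, and it has two independent steps.

The first step shows that the square function is bounded as soon as one strip is.
Cut $f$ and $g$ into pieces with frequencies near integers $k$ and $l$. Then $l-k$
determines the strip and $k+l$ determines the output frequency. So the pairs
$(k,l)$ can be summed in $\ell^2(\Z^2)$, and such a sum is controlled for every
bounded bilinear operator. A reader who grants the Lacey--Thiele theorem needs
only this step.

The second step proves the bound for one strip. We sort the tiles by the magnitude
of their largest coefficient. Within each class, a tile is accounted for either by
a Bessel inequality or by counting the branch points of a ternary tree.

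\begin{rem}[Sources of the ideas]
Lemma \ref{lem:lin} is classical, see \cite{Cordoba,RF0}. Lemma \ref{lem:MZ} is
the bilinear Marcinkiewicz--Zygmund inequality of Grafakos and Martell \cite{GM}.
Its diagonal case $k=l$ appears in the introduction of \cite{B}, where it is
attributed to Grafakos; our gain comes from keeping all the pairs. The
Cauchy--Schwarz inequality in $(k,l)$ is modelled on the tree estimate of
\cite{B}, and Benea and Bernicot \cite{BB} remark that the proof in \cite{B}
points to vector-valued bilinear Hilbert transforms. In the second step, tiles,
their order, averaging over grids and the computation in Lemma \ref{lem:bessel}
come from Fefferman \cite{F} and Lacey and Thiele \cite{LT1,LT3}. The use of single
coefficients and maximal tiles is familiar from the Walsh model \cite{Th}. We know
no reference for the way the selection of trees is avoided here.
\end{rem}

It is asked in \cite{B} whether the condition $r'\ge2$ is needed. The recent paper
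\cite{B26} still lists the range of Theorem \ref{thm:main} as the only one known
for sharp cutoffs. A short additional argument removes the condition.

\begin{thm} \label{thm:full}
For the same intervals, \eqref{main} holds whenever $2\le p,q\le\infty$ and
$\frac1r=\frac1p+\frac1q>0$.
\end{thm}

Sections \ref{sec:red} and \ref{sec:one} contain the two steps of the proof of
Theorem \ref{thm:main}. Theorem \ref{thm:full} is proved in Section
\ref{sec:other}, the only place where the Lacey--Thiele theorem is quoted.

\section{Reduction to a single strip.} \label{sec:red}

We write $e_a(x)=e^{2\pi iax}$, $\langle f,g\rangle=\int f\overline g$, and
$\|(F_k)_k\|_p=\|(\sum_k|F_k|^2)^{1/2}\|_p$ for a countable family of functions.
Directly from the definition,
\begin{equation}\label{mod}
\pi_J(e_af,e_bg)=e_{a+b}\,\pi_{J+a-b}(f,g).
\end{equation}

\begin{thm} \label{thm:red}
Let $2\le p,q<\infty$ and $\frac1r=\frac1p+\frac1q\ge\frac12$. Suppose that
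\begin{equation}\label{one}
\|\pi_J(f,g)\|_r\le A\|f\|_p\|g\|_q
\end{equation}
for all bounded intervals $J$ and all $f,g\in\s(\R)$. Then, for the intervals of
Theorem \ref{thm:main}, \eqref{main} holds with a constant $\lesssim_{p,q}A$.
\end{thm}

We need two standard lemmas.

\begin{lem} \label{lem:lin}
For $\chi\in\s(\R)$, $2\le p\le\infty$ and $h_n\in\s(\R)$,
$$ \big\|\big(\chi*(e_{-k}h_n)\big)_{n,k\in\Z}\big\|_p
\lesssim_\chi \|(h_n)_n\|_p .$$
\end{lem}

\begin{proof}
The number $\chi*(e_{-k}h)(x)$ is the $k$-th Fourier coefficient of the periodic
function $y\mapsto\sum_{m\in\Z}\chi(x-y-m)h(y+m)$. Since $\sum_m|\chi(\cdot-m)|$
is bounded, Parseval and Cauchy--Schwarz give
$\sum_k|\chi*(e_{-k}h)|^2\lesssim|\chi|*|h|^2$. Sum over $h=h_n$ and take the norm
in $L^{p/2}$.
\end{proof}

\begin{lem} \label{lem:MZ}
Under the hypotheses of Theorem \ref{thm:red}, for $F_k,G_l\in\s(\R)$,
$$ \big\|\big(\pi_J(F_k,G_l)\big)_{k,l}\big\|_r
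\lesssim A\,\|(F_k)_k\|_p\,\|(G_l)_l\|_q .$$
\end{lem}

\begin{proof}
We may take the families finite. Let $\epsilon_k,\epsilon'_l$ be independent
random signs. Khintchine's inequality in $\epsilon$, Minkowski's inequality and
Khintchine's inequality in $\epsilon'$ give
$(\sum|z_{kl}|^2)^{1/2}\lesssim\E|\sum\epsilon_k\epsilon_l'z_{kl}|$. Hence the
left side is at most a constant times
$$ \E\Big\|\pi_J\Big(\sum_k\epsilon_kF_k,\sum_l\epsilon'_lG_l\Big)\Big\|_r
\le A\;\E\Big\|\sum_k\epsilon_kF_k\Big\|_p\;
\E\Big\|\sum_l\epsilon'_lG_l\Big\|_q .$$
Jensen's and Khintchine's inequalities with exponents $p$ and $q$ finish the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By a dilation and \eqref{mod}, we may assume that $[a_n,b_n]=J+n$ with $J=[0,b]$
and $0<b\le1$. Choose $\chi,\psi\in\s(\R)$ such that $\widehat\chi$ is supported
in $(-1,1)$, $\sum_k\widehat\chi(\cdot-k)=1$, and $\widehat\psi=1$ on $[-2,2]$.
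Let $h_n\in\s(\R)$, with only finitely many non zero, and put
$$ F_k=\chi*(e_{-k}f),\qquad G_l=\chi*(e_{-l}g),\qquad
H_{n,m}=\psi*(e_{-m}h_n).$$
Then $f=\sum_ke_kF_k$ and $g=\sum_le_lG_l$, and the Fourier transforms of these
series converge absolutely in $L^1$. By \eqref{mod},
$$ \pi_{J+n}(f,g)=\sum_{k,l}e_{k+l}\,\pi_{J+n+k-l}(F_k,G_l).$$
The function $\pi_{J+d}(F_k,G_l)$ vanishes for integers $|d|>2$, and its spectrum
lies in $[-2,2]$. Therefore
$$ \sum_n\langle\pi_{J+n}(f,g),h_n\rangle=\sum_{|d|\le2}\sum_{k,l}
\big\langle\pi_{J+d}(F_k,G_l),\,H_{l-k+d,\,k+l}\big\rangle .$$
For each $d$ the map $(k,l)\mapsto(l-k+d,k+l)$ is injective. By Cauchy--Schwarz in
$(k,l)$, H\"older's inequality and the two lemmas, the modulus of the right side
is at most
$$ \sum_{|d|\le2}\big\|\big(\pi_{J+d}(F_k,G_l)\big)_{k,l}\big\|_r\,
\|(H_{n,m})_{n,m}\|_{r'}\lesssim A\,\|f\|_p\|g\|_q\|(h_n)_n\|_{r'} .$$
Duality gives \eqref{main}.
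\end{proof}

\section{Study of a single strip.} \label{sec:one}

It remains to prove \eqref{one} for $2<p,q,r'<\infty$, an estimate first obtained
in \cite{LT1}. We write $(p_1,p_2,p_3)=(p,q,r')$, so that $\sum_j1/p_j=1$.

\subsection{Passage to model sums.}

A \emph{triadic interval} is an interval $[3^kn,3^k(n+1))$ with $k,n\in\Z$. Two
such intervals are nested or disjoint.

\begin{df}
A \emph{tile} is a product $s=I_s\times\omega_s$ of triadic intervals with
$|I_s||\omega_s|=1$. We denote by $\omega_{s,1}$, $\omega_{s,2}$, $\omega_{s,3}$
the left, right and middle thirds of $\omega_s$, in this order, and we set
$$ w_s(x)=\big(1+d(x,I_s)/|I_s|\big)^{-3},\qquad\text{so that}\qquad
\int w_s=2|I_s| .$$
Functions $\phi_{s,j}$, $j=1,2,3$, form a \emph{system of wave packets} if
$$ |\phi_{s,j}|\le|I_s|^{-1}w_s,\qquad\text{and}\qquad
\langle\phi_{s,j},\phi_{s',j}\rangle=0\ \text{ whenever }\
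\omega_{s,j}\cap\omega_{s',j}=\emptyset .$$
\end{df}

\begin{thm} \label{thm:model}
For any system of wave packets, any finite set $\OQ$ of tiles and any
$f_1,f_2,f_3\in\s(\R)$,
$$ \Lambda_\OQ(f_1,f_2,f_3):=\sum_{s\in\OQ}|I_s|\prod_{j=1}^3
|\langle f_j,\phi_{s,j}\rangle|\le C(p,q)\prod_{j=1}^3\|f_j\|_{p_j}.$$
\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:model} implies \eqref{one}]
We have $\pi_{[a,b]}=\pi_{(a,\infty)}-\pi_{(b,\infty)}$. By \eqref{mod} and
duality, it is enough to show that
$|\langle\pi_{(0,\infty)}(f_1,f_2),f_3\rangle|\lesssim1$ when $\|f_j\|_{p_j}=1$.

Fix smooth non zero functions $\alpha_1,\alpha_2,\alpha_3\ge0$, supported
respectively in $[\frac19,\frac29]$, $[\frac79,\frac89]$ and $(\frac13,\frac23)$,
with $\alpha_3=1$ on $[\frac49,\frac59]$. For $c\in\R$ and $\ell>0$, let
$P_j=P_j^{c,\ell}$ be the Fourier multiplier with symbol
$$ m_j(\xi)=\alpha_j\Big(\frac{\xi-c}{\ell}\Big)\quad(j=1,2),\qquad
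m_3(\xi)=\alpha_3\Big(\frac{\xi/2-c}{\ell}\Big).$$
Then $m_3(\xi_1+\xi_2)=1$ whenever $m_1(\xi_1)m_2(\xi_2)\ne0$. The change of
variables $u=(\xi_1-c)/\ell$, $v=(\xi_2-c)/\ell$ gives
$$ \int_0^\infty\!\!\int_\R m_1(\xi_1)m_2(\xi_2)\frac{dc\,d\ell}{\ell^2}
=\kappa\one_{\xi_1<\xi_2},\qquad
\kappa=\iint\frac{\alpha_1(u)\alpha_2(v)}{v-u}\,du\,dv>0 .$$
So by Fubini's theorem
\begin{equation}\label{rep}
\kappa\,|\langle\pi_{(0,\infty)}(f_1,f_2),f_3\rangle|
\le\int_0^\infty\!\!\int_\R B(c,\ell)\frac{dc\,d\ell}{\ell^2},\qquad
B(c,\ell):=\int_\R\prod_{j=1}^3|P_jf_j| .
\end{equation}

For a tile $s$ with $\omega_s=[c,c+\ell)$, let $x_s$ maximize $\prod_j|P_jf_j|$ on
the closure of $I_s$, and define $\widehat{\phi_{s,j}}=e_{-x_s}m_j$. Up to a
constant factor this is a system of wave packets, and
$\langle f_j,\phi_{s,j}\rangle=P_jf_j(x_s)$. Theorem \ref{thm:model} thus gives
$\sum_{k,n}B(3^kn,3^k)\lesssim1$. Apply this to the functions
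$e_{-\theta}f_1(\cdot/\rho)$, $e_{-\theta}f_2(\cdot/\rho)$,
$e_{-2\theta}f_3(\cdot/\rho)$ to get
$$ \sum_{k,n\in\Z}B\big(\rho(\theta+3^kn),3^k\rho\big)\lesssim1
\qquad\text{for all }\theta\in\R,\ \rho>0 .$$
Averaging over $\theta\in[0,3^K]$ yields
$\sum_{k\le K}(3^k\rho)^{-1}\int_\R B(c,3^k\rho)\,dc\lesssim1$. Let $K\to\infty$
and integrate over $\rho\in[1,3]$ against $d\rho/\rho$. This bounds the double
integral in \eqref{rep}.
\end{proof}

\subsection{Free tiles and branching tiles.}

We write $s\le t$ if $I_s\subset I_t$ and $\omega_t\subset\omega_s$. This is a
partial order on tiles.

\begin{df}
Let $\T$ be a finite set of tiles and $N(\T)=\sum_{t\in\T}|I_t|$. Consider a tile
$s$ that is $\le$ some element of $\T$. We call $s$ \emph{$j$-free} (for $\T$) if
no $t\in\T$ satisfies both $I_s\subset I_t$ and $\omega_t\subset\omega_{s,j}$. We
call $s$ \emph{branching} if it is $j$-free for at most one index $j$.
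\end{df}

\begin{lem} \label{lem:branch}
The sum of $|I_s|$ over the branching tiles is at most $N(\T)$.
\end{lem}

\begin{proof}
Fix $x$. For each $t\in\T$ with $x\in I_t$ pick a point of $\omega_t$, and call
$\Xi$ the resulting set. If $s$ is branching and $x\in I_s$, then $\Xi$ meets two
different thirds of $\omega_s$. So $\omega_s$ is the smallest triadic interval
containing some pair of consecutive points of $\Xi$. Since $x$ and $\omega_s$
determine $s$, there are at most $\#\Xi\le\sum_{t\in\T}\one_{I_t}(x)$ such tiles.
Integrate in $x$.
\end{proof}

For the free tiles we use two elementary estimates:
\begin{equation}\label{w}
\int w_sw_{s'}\lesssim\int_{I_{s'}}w_s\quad\text{if }|I_{s'}|\le|I_s|,
\qquad\qquad \sum_{s:\,s\le t}\int_{\R\setminus I_t}w_s\lesssim|I_t| .
\end{equation}
The first is clear if $\delta:=d(I_s,I_{s'})\le|I_s|$. Otherwise, at each point
either $w_s\lesssim(|I_s|/\delta)^3$ or $w_{s'}\lesssim(|I_{s'}|/\delta)^3$, so
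the left side is $\lesssim|I_{s'}|(|I_s|/\delta)^3$, as required. For the second,
a tile $s\le t$ is determined by $I_s$. Those with $|I_s|=3^{-k}|I_t|$ therefore
contribute at most $3^{-k}|I_t|\sum_{m\ge1}m^{-2}$, and we sum over $k\ge0$.

\begin{lem} \label{lem:bessel}
Fix $j$. Let $\OP$ be a finite set of tiles that are $j$-free for $\T$, and let
$\Phi=\sum_{s\in\OP}|I_s|c_s\phi_{s,j}$ with $|c_s|\le1$. Then, with
$X=\bigcup_{t\in\T}I_t$,
$$ \|\Phi\|_2^2\lesssim\sum_{s\in\OP}|I_s||c_s|^2+N(\T),\qquad
\int_{\R\setminus X}|\Phi|\lesssim N(\T).$$
\end{lem}

\begin{proof}
For $s\in\OP$ choose $t(s)\in\T$ with $s\le t(s)$. By \eqref{w},
$$ R:=\sum_{s\in\OP}\int_{\R\setminus I_{t(s)}}w_s\lesssim N(\T),$$
which proves the second claim.

Let $\OP(s)$ be the set of $s'\in\OP$ with $|I_{s'}|<|I_s|$ and
$\omega_{s',j}\cap\omega_{s,j}\neq\emptyset$. For such $s'$ we have
$\omega_{t(s)}\subset\omega_s\subset\omega_{s',j}$. As $s'$ is $j$-free, $I_{s'}$
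is not contained in the longer interval $I_{t(s)}$, and so is disjoint from it. In
particular $I_{s'}\cap I_s=\emptyset$, which shows that the rectangles
$I_s\times\omega_{s,j}$, $s\in\OP$, are pairwise disjoint. For fixed $s$, all the
intervals $\omega_{s',j}$ with $s'\in\OP(s)$ contain $\omega_s$. Hence the
corresponding $I_{s'}$ are pairwise disjoint subsets of $\R\setminus I_{t(s)}$.

Now expand $\|\Phi\|_2^2$. Use $2|c_sc_{s'}|\le|c_s|^2+|c_{s'}|^2$ for tiles of
the same scale, and $|c_sc_{s'}|\le1$ for the others. Orthogonality and \eqref{w}
give
\begin{align*}
\|\Phi\|_2^2&\lesssim\sum_{s\in\OP}|c_s|^2\sum_{s':\,\omega_{s'}=\omega_s}
\int_{I_{s'}}w_s+\sum_{s\in\OP}\sum_{s'\in\OP(s)}\int_{I_{s'}}w_s\\
&\le2\sum_{s\in\OP}|I_s||c_s|^2+R. \qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of the proof.}

\begin{prop} \label{prop:level}
Let $\OQ$ be a finite set of tiles, and suppose that the coefficients
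$c_{s,j}=\langle f_j,\phi_{s,j}\rangle$ satisfy $\frac12<\max_j|c_{s,j}|\le1$ for
every $s\in\OQ$. Then
$$ \Lambda_\OQ(f_1,f_2,f_3)\lesssim
M:=\sum_{j=1}^3\int_{\{|f_j|>1/16\}}|f_j|^2 .$$
\end{prop}

We first check that this suffices.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Normalize $\|f_j\|_{p_j}=1$. For $\lambda\in2^\Z$ let
$$ \OQ_\lambda=\big\{s\in\OQ:\ \lambda/2<
\max_j|\langle f_j,\phi_{s,j}\rangle|^{p_j}\le\lambda\big\}.$$
The proposition applies to $\OQ_\lambda$ and the functions $\lambda^{-1/p_j}f_j$.
Since $\sum_j1/p_j=1$, it gives
$$ \Lambda_\OQ(f_1,f_2,f_3)\lesssim\sum_{j=1}^3\int|f_j|^2
\sum_{\lambda<(16|f_j|)^{p_j}}\lambda^{1-2/p_j}
\lesssim\sum_{j=1}^3\int|f_j|^{p_j}=3 .$$
The geometric series converge because $p_j>2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $\T$ be the set of maximal elements of $\OQ$.

\emph{The maximal tiles.} Let $\T_j=\{t\in\T:|c_{t,j}|>\frac12\}$ and
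$\Phi=\sum_{t\in\T_j}|I_t|c_{t,j}\phi_{t,j}$. By maximality, every tile of $\T_j$
is $j$-free for $\T_j$. So $\|\Phi\|_2^2\lesssim N(\T_j)$ by Lemma
\ref{lem:bessel}, while $\|\Phi\|_1\le2N(\T_j)$. Splitting $f_j$ at height $1/16$,
we find
$$ \tfrac14N(\T_j)\le\langle f_j,\Phi\rangle
\le CM^{1/2}N(\T_j)^{1/2}+\tfrac18N(\T_j).$$
As $\T=\T_1\cup\T_2\cup\T_3$, it follows that $N(\T)\lesssim M$.

\emph{The free tiles.} Let $\OP_j$ be the set of tiles of $\OQ$ that are $j$-free
for $\T$. Put $E_j=\sum_{s\in\OP_j}|I_s||c_{s,j}|^2$ and, this time,
$\Phi=\sum_{s\in\OP_j}|I_s|c_{s,j}\phi_{s,j}$. On the set
$Y=\{|f_j|>1\}\cup\bigcup_{t\in\T}I_t$ we have
$\int_Y|f_j|^2\le M+N(\T)\lesssim M$. By Lemma \ref{lem:bessel},
$$ E_j=\langle f_j,\Phi\rangle\le\|f_j\one_Y\|_2\|\Phi\|_2
+\int_{\R\setminus Y}|\Phi|\lesssim M^{1/2}(E_j+M)^{1/2}+M .$$
Hence $E_j\lesssim M$.

\emph{Summation.} If $s\in\OQ$ is branching for $\T$, we bound
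$|c_{s,1}c_{s,2}c_{s,3}|$ by $1$. Otherwise $s$ is $i$-free and $j$-free for some
$i\ne j$, and we bound the product by $|c_{s,i}|^2+|c_{s,j}|^2$. By Lemma
\ref{lem:branch},
\[ \Lambda_\OQ(f_1,f_2,f_3)\le N(\T)+E_1+E_2+E_3\lesssim M. \qedhere \]
\end{proof}

This proves \eqref{one}, and Theorem \ref{thm:main} follows from Theorem
\ref{thm:red}.

\section{Other exponents.} \label{sec:other}

We now quote the theorem of Lacey and Thiele \cite{LT1,LT2}: the operator
$$ H(f,g)(x)=\mathrm{p.v.}\int f(x-t)g(x+t)\frac{dt}{t} $$
satisfies $\|H(f,g)\|_r\lesssim\|f\|_p\|g\|_q$ for $1<p,q\le\infty$ and
$0<\frac1r=\frac1p+\frac1q<\frac32$. Since $\pi_{(0,\infty)}(f,g)$ is a linear
combination of $fg$ and $H(f,g)$, \eqref{one} holds in this range.

\begin{proof}[Proof of Theorem \ref{thm:full}]
If $r<2$, then $p,q<\infty$ and Theorem \ref{thm:red} applies. Let $2\le r<\infty$.
We periodize the kernel, as in Lemma \ref{lem:lin} and in the smooth case
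\cite{MS,RS}.

For a bounded sequence $c$, let $\|c\|_*$ be the norm of
$$ (u,v)\mapsto\Big(\sum_kc_ku_{m-k}v_{m+k}\Big)_{m\in\Z} $$
from $\ell^p\times\ell^q$ to $\ell^r$, computed on rapidly decreasing sequences.
Then $\|c\|_*\le\|c\|_{\ell^1}$, and $\|c\|_*$ is unchanged when $c_k$ is
multiplied by $e_a(k)=e_a(m+k)e_{-a}(m)$.

Moreover $\|(\one_{k\ne0}/k)_k\|_*<\infty$. This is a known transference result
(see \cite{V}), and we recall a proof. Take a smooth $\eta\ge0$, supported in
$[-\frac14,\frac14]$ and equal to $1$ on $[-\frac18,\frac18]$. Put
$U=\sum_mu_m\eta(\cdot-m)$ and $V=\sum_mv_m\eta(\cdot-m)$. For $m\in\Z$ and
$|y|\le\frac1{16}$,
$$ H(U,V)(m+y)=\sum_{k\ne0}u_{m-k}v_{m+k}
\int\frac{\eta(y-t)\eta(y+t)}{k+t}\,dt ,$$
the term $k=0$ vanishing by parity. The integral equals $\gamma(y)/k+O(k^{-2})$
with $\gamma(y)\ge\frac18$. Take the norm in $\ell^r$, integrate its $r$-th power
in $y$, and use the bound for $H$ to obtain the claim.

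As before, we may assume $[a_n,b_n]=J+n$ with $J=[0,b]$ and $b\le1$. Let
$K=\widehat{\one_J}$. Then $|K|\le1$, and for $|t|\le\frac12$ and $k\neq0$
$$ K(t+k)=\frac{1-e_{-b}(t)e_{-b}(k)}{2\pi ik}+O(k^{-2}).$$
Thus $\|K(t+\cdot)\|_*\lesssim1$ uniformly for $|t|\le\frac12$. Set
$$ D(x,t)=\sum_{k\in\Z}K(t+k)f(x-t-k)g(x+t+k).$$
Writing $x=y+m$ with $y\in[0,1)$ and $m\in\Z$, we obtain
$$ \int_\R|D(x,t)|^rdx\lesssim\int_0^1\|f(y-t+\cdot)\|_{\ell^p}^r\,
\|g(y+t+\cdot)\|_{\ell^q}^r\,dy\le\|f\|_p^r\|g\|_q^r .$$
Finally, $\pi_{J+n}(f,g)(x)=\int f(x-t)g(x+t)K(t)e_{-n}(t)\,dt$ is the $n$-th
Fourier coefficient of $D(x,\cdot)$. By Parseval's identity and $r\ge2$,
$$ \Big(\sum_n|\pi_{J+n}(f,g)(x)|^2\Big)^{r/2}\le\int_{-1/2}^{1/2}|D(x,t)|^rdt .$$
Integration in $x$ gives \eqref{main}.
\end{proof}

The range of Theorem \ref{thm:full} is sharp. The conditions $p,q\ge2$ are shown
to be necessary in \cite{B}, and the case $p=q=\infty$ fails for one strip because
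$K\notin L^1$. Our reduction relies on the strips being equally spaced translates
of one another. It does not address arbitrary disjoint strips, for which we refer
to \cite{B26}.

\end{document}
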